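\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\g}{\mathfrak g}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title{Lattice orbits in $S$-arithmetic homogeneous spaces\\ without linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Guilloux's theorem on the distribution of dense lattice orbits in $S$-arithmetic homogeneous spaces $H\backslash G$. One application of quantitative non-divergence rules out both escape of mass and concentration on singular sets. Monomial coordinates at infinity treat the semisimple and unipotent parts of $H$ together. The proof also removes two of the original assumptions on the norms.
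\end{abstract}

\section{Introduction}

Let $K$ be a number field and $S$ a finite set of places containing the archimedean ones. Let $\bG$ be a reductive $K$-group with simply connected derived group, $G=\prod_{\nu\in S}\bG(K_\nu)$, and $\Gamma\subset G$ a lattice commensurable with $\bG(\cO_S)$. Let $H=\prod_{\nu\in S}\bH_\nu(K_\nu)$ be non-compact, where each $K_\nu$-subgroup $\bH_\nu\subset\bG$ is a semidirect product of a semisimple group and a unipotent radical. As in \cite{PR}, reductive and semisimple groups are Zariski connected. In particular $\bH_\nu$ has no non-trivial characters.

Fix a $K$-representation $\rho$ of $\bG$ and a norm on its matrix algebra over each $K_\nu$. The norm is arbitrary if $\nu$ is archimedean, and is the max-norm in some basis otherwise. Put
\[
D(g)=\max_{\nu\in S}\|\rho(g_\nu)\|_\nu,\qquad E_t=\{g\in E: D(g)<t\}\quad(E\subset G).
\]
As in \cite{Gu}, the balls $G_t$ are required to be bounded. A closed normal subgroup $N$ of $H$ is \emph{dominant} if $m_H(C N_t)/m_H(H_t)\not\to0$ for some compact $C\subset H$. We normalize Haar measures so that $m_G$ induces a probability measure $m_X$ on $X=G/\Gamma$ and is locally $m_H\times m_{H\backslash G}$.

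\begin{theorem}\label{main}
Suppose that $N\Gamma$ is dense in $G$ for every dominant subgroup $N$ of $H$. Then there is a finite partition of $\R_{>0}$ and, for each part $I$, a continuous function $\alpha_I:H\backslash G\to\R_{>0}$ such that for all $\psi\in C_c(H\backslash G)$,
\[
\frac1{m_H(H_t)}\sum_{\gamma\in\Gamma_t}\psi(H\gamma)\longrightarrow\int\psi\,\alpha_I\,dm_{H\backslash G}\qquad(t\to\infty,\ t\in I).
\]
\end{theorem}

\subsection*{Previous work}

The first results of this kind are due to Ledrappier \cite{Le} and Nogueira \cite{No}. Gorodnik \cite{Go} and Gorodnik--Weiss \cite{GW} developed the theory for Lie groups, and Ledrappier--Pollicott \cite{LP} treated $\SL_2(\Q_p)$. Theorem~\ref{main} is due to Guilloux \cite[Theorem 1.2]{Gu}. He assumes in addition that the archimedean norms are $L^p$-norms, and that the norm of $h\in H$ is an increasing function of the norms of its semisimple and unipotent components.

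I know of no other proof in this generality. The results of Gorodnik--Nevo \cite{GN} concern almost every orbit. Later equidistribution theorems treat pieces of reductive orbits \cite{RZ}, real polynomial trajectories \cite{Zh} and real o-minimal curves \cite{BSX}. Like \cite{Gu}, these three use the linearization method of Dani--Margulis \cite{DM}.

\subsection*{What is new}

We use three deep results: measure classification, quantitative non-divergence and resolution of singularities. All three already underlie \cite{Gu}, the last through \cite{BO}. The remaining machinery of that proof is removed.
\begin{itemize}
\item There is no linearization theorem. Stretching the adjoint lattice transversally to a subspace turns a singular set into a set of lattices with a relatively short vector. Non-divergence then shows in a few lines that it is null (Section~\ref{dyn}, Step 2).
\item There is no Cartan decomposition, no splitting of measures along $H^{ss}\ltimes H^u$, and no version of Shah's lemma on representations \cite{Sh2}. They are replaced by the charts that compute the volume of balls, and by the fact that $H$ acts with determinant one (Lemma~\ref{boxes}).
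\item The same charts work at every place and for every norm. So Denef's cell decomposition is not needed, and neither are the two extra assumptions on the norms.
\end{itemize}

Several ideas are borrowed. The final unfolding is the duality of \cite{Le,GW}. Unipotent invariance by rescaling a polynomial goes back to Shah \cite{Sh1}; see also \cite{Zh}. Computing volumes by resolution is classical \cite{BO,CT}. Encoding linear inequalities by a stretched lattice is standard in Diophantine approximation \cite{KM}, and non-divergence methods are combined with linearization in \cite{LMMS}. Inequalities like \eqref{nc} below play a similar role in \cite{RZ,BSX}.

\subsection*{The three quoted results}

\noindent\textbf{(R) Measure classification} (Ratner \cite{Ra}, Margulis--Tomanov \cite{MT}, in the arithmetic form of Tomanov \cite[Theorem 2]{To}). Let $U=\exp(K_\nu Z)\subset G$ be a one-parameter unipotent subgroup. Every $U$-invariant ergodic probability measure on $X$ is the $gP'g^{-1}$-invariant measure on an orbit $gP'\Gamma/\Gamma$. Here $P'$ has finite index in $\mathbf P(K_S)$ for a $K$-subgroup $\mathbf P\subset\bG$, and $U\subset gP'g^{-1}$.

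\medskip
\noindent\textbf{(KT) Non-divergence} (Kleinbock--Tomanov \cite[Theorem 8.3]{KT}). Let $\Sigma\ni\infty$ be a finite set of places of $\Q$. For $w\in\prod_{p\in\Sigma}\bigwedge^j\Q_p^m$ put $c(w)=\prod_p\|w_p\|$, with the Euclidean norm at $\infty$ and max-norms elsewhere. For a non-zero subspace $W\subset\Q^m$, let $w_W$ be the wedge of a basis of $W\cap\Z^m$. Only finitely many $W$ have $c(w_W)$ below a given bound. A function $f\ge0$ is \emph{$(C,\alpha)$-good} if, in every ball $B$ of its domain, the set $\{f<\eps\sup_Bf\}$ has relative measure at most $C\eps^\alpha$.

Let $B$ be a ball in $\prod_p\Q_p^{d_p}$ and let $\Psi:3^mB\to\prod_p\GL_m(\Q_p)$ be continuous. Suppose that every function $c(\Psi(\cdot)w_W)$ is $(C,\alpha)$-good and has supremum at least $1$ on $B$. Then
\[
\{s\in B: c(\Psi(s)v)<\eps\text{ for some }0\ne v\in\Z_\Sigma^m\}
\]
has relative measure at most $C'\eps^\alpha$, where $C'$ depends only on $C,\alpha,m,\Sigma$ and the $d_p$. Moreover, functions within a bounded factor of $\prod_p\|P_p(s_p)\|$, with $P_p$ polynomial maps of bounded degree, are uniformly good \cite[\S\S2.1--2.4]{KT}.

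\medskip
\noindent\textbf{(H) Resolution} (Hironaka \cite{Hi}). In characteristic zero, a morphism from a smooth quasi-projective variety to projective space extends to some smooth projective compactification whose boundary is a divisor with strict normal crossings.

\section{A criterion for equidistribution}\label{dyn}

Since $H$ is dominant in itself, $H\Gamma$ is dense. In the $K_S$-points of the torus $\bG/[\bG,\bG]$, the image of $H$ is trivial, that of $\Gamma$ is discrete and that of $G$ is open. So this torus is trivial, and $\bG=\prod\bG_i$ with each $\bG_i$ simply connected and almost $K$-simple.

Sorting the local simple factors into isotropic and anisotropic ones gives $G=G^+\times G^c$. Here $G^c$ is compact and $G^+$ is generated by one-parameter unipotent subgroups \cite[\S\S3.1, 7.2]{PR}. The lift to $G$ of a $G^+$-invariant measure on $X$ is right invariant under both $G^+$ and $\Gamma$. Hence
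\begin{equation}\label{unique}
\text{each set }g\,\overline{G^+\Gamma}/\Gamma\text{ carries at most one $G^+$-invariant probability measure.}
\end{equation}

Let $\g=\bigoplus\g_i$ be the Lie algebra of $\bG$ over $K$. Choose an $\cO_K$-lattice in each $\g_i$ and identify their sum with $\Z^m$. Let $\Lambda$ be its $\cO_S$-span and $\Sigma$ the set of places of $\Q$ below $S$. Thus $\Lambda\subset\Z_\Sigma^m\subset\Q^m=\g$. For $p\in\Sigma$ write $\g_p=\g\otimes_\Q\Q_p=\bigoplus_{\nu\mid p}\g_\nu$. The group $\mathcal L=\prod_{\nu\in S}\GL(\g_\nu)$ acts on $\prod_p\g_p$, trivially on the summands with $\nu\notin S$, and hence on the exterior powers. The group $G$ acts through $\Ad:G\to\mathcal L$.

Fix a finite-index subgroup $\Gamma_0=\prod\Gamma_i$ of $\Gamma$, with $\Gamma_i\subset\bG_i(K)$, that preserves $\Lambda$. The action of $\gamma\in\Gamma_0$ differs from the rational map $\Ad\gamma$ only by isometries of the summands with $\nu\notin S$. (There are no such summands when $K=\Q$.)

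Let $B=\prod_{\nu\in S}B_\nu$ with $B_\nu\subset K_\nu^{d_\nu}$ an open ball, and let $\phi_n=\prod\phi_{n,\nu}:B\to G$ be continuous maps. Call the sequence \emph{almost polynomial} if, for each $\nu$ and each $K_\nu$-representation $\pi$ of $\bG$,
\begin{equation}\label{ap}
\pi(\phi_{n,\nu}(s))=(1+o(1))\,P_n(s)/\Delta(s)\quad\text{uniformly on }B_\nu .
\end{equation}
Here $o(1)$ is a matrix, the $P_n$ are polynomial matrices of bounded degree, and $\Delta$ is a scalar polynomial, independent of $n$, with no zero on $\overline{B_\nu}$. Call the sequence \emph{expanding} if
\[
\inf_W\ \sup_{s\in B}c(\phi_n(s)w_W)\longrightarrow\infty,
\]
where $W$ runs over the $\Q$-subspaces of $\g$ that are not ideals.

\begin{proposition}\label{criterion}
Let $(\phi_n)$ be almost polynomial and expanding, and let $s$ be uniform in $B$. Then every weak-$*$ limit of the laws of $\phi_n(s)\Gamma$ is a $G^+$-invariant probability measure. If $G^+\Gamma$ is dense, these laws therefore converge to $m_X$.
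\end{proposition}

\begin{proof}
The second assertion follows from the first and \eqref{unique}. For the first we may take $\Gamma=\Gamma_0$. Pass to a subsequence along which the law of $(s,\phi_n(s)\Gamma)$ converges to $\int_B\delta_s\otimes\mu_s\,ds$, with each $\mu_s$ a probability measure on $X\cup\{\infty\}$. We show that almost every $\mu_s$ lives on $X$ and is $G^+$-invariant.

\medskip\noindent\emph{Step 1: one estimate.} For $L\in\mathcal L$ put
\[
\lambda_L(g\Gamma)=\inf_{0\ne v\in\Lambda}c(Lgv),\qquad r(L)=\min_{\mathfrak a}c(Lw_{\mathfrak a})^{1/\dim_\Q\mathfrak a},
\]
where $\mathfrak a$ runs over the finitely many non-zero ideals of $\g$. We claim that there are $C,\alpha>0$ such that, for almost every $s$,
\begin{equation}\label{est}
\mu_s\{\lambda_L<\eps\,r(L)\}\le C\eps^\alpha\qquad\text{for all }L\in\mathcal L\text{ and }\eps>0 .
\end{equation}

Fix $L$ and a ball $B'$ with $3^mB'\subset B$. Apply (KT) to $\Psi_n=r(L)^{-1}L\Ad\phi_n$, where the scalar acts at $p=\infty$ only. By \eqref{ap}, $L\Ad\phi_n=(1+o(1))LP_n/\Delta$. So for large $n$ the functions $c(\Psi_nw_W)$ are good, with constants independent of $L$ and $B'$. If $W$ is an ideal, then $G$ fixes $w_W$, so $c(\Psi_nw_W)\ge1$. For the other $W$ the supremum over $B$ tends to infinity uniformly, and by goodness so does the supremum over $B'$.

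Thus the bound \eqref{est} holds, for large $n$, for the law of $\phi_n(s)\Gamma$ with $s$ uniform in $B'$. Upper bounds on open sets pass to weak limits. Letting $n\to\infty$ gives the bound for the average of $\mu_s$ over $B'$. Shrinking $B'$ to a Lebesgue point of $s\mapsto\mu_s$ proves the claim.

The map $g\Gamma\mapsto\Ad(g)\Lambda$ is proper \cite[Theorem 1.13]{Rag}. By Mahler's criterion, $\{\lambda_1<\eps\}\cup\{\infty\}$ is therefore open. The same limits with $L=1$ give $\mu_s(\{\infty\})=0$.

\medskip\noindent\emph{Step 2: singular sets are null.} Let $\nu\in S$, and let $A\subset\g_\nu$ be a $K_\nu$-subspace containing no non-zero ideal of $\g$. Put
\[
Y_A=\{g\Gamma:\Ad(g_\nu)v\in A\text{ for some }0\ne v\in\Lambda\}.
\]
Let $p$ be the place below $\nu$. For $\tau\in\Q_p^\times$, let $L_\tau$ multiply a complement of $A$ in $\g_\nu$ by $\tau$, and fix $A$ and the other places. For each non-zero ideal $\mathfrak a$, the $p$-component of $L_\tau w_{\mathfrak a}$ is a non-constant polynomial in $\tau$. So $r(L_\tau)\to\infty$ as $|\tau|\to\infty$. But $\lambda_{L_\tau}$ stays bounded at each point of $Y_A$. By \eqref{est} and Fatou's lemma, $\mu_s(Y_A)\le C\eps^\alpha$ for every $\eps$. Hence, for almost every $s$, we have $\mu_s(Y_A)=0$ for all such $A$ simultaneously.

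\medskip\noindent\emph{Step 3: unipotent invariance.} Fix $s_0\in B$. Minkowski's theorem gives non-zero $v_n\in\Lambda$ with $\phi_n(s_0)v_n$ bounded. The line $\Q v_n$ is not an ideal, so expansion forces $\phi_n(s)\phi_n(s_0)^{-1}$ to be unbounded at some place $\nu$. Work at this place, in a faithful representation into $\SL_d$. By \eqref{ap}, $\det P_n\to\Delta^d$. Write
\[
P_n(s+\xi)P_n(s)^{-1}=1+\frac1{\det P_n(s)}\sum_{j\ge1}Q_{n,j}(s,\xi),
\]
where the $Q_{n,j}$ are polynomials of bounded degree, homogeneous of degree $j$ in $\xi$. Along a subsequence $R_n=\max_j\|Q_{n,j}\|^{1/j}\to\infty$. Choose $\eps_n\in K_\nu$ with $|\eps_n|\asymp1/R_n$. Along a further subsequence,
\begin{equation}\label{shear}
\phi_n(s+\eps_n\xi)\,\phi_n(s)^{-1}\longrightarrow u_s(\xi)\in\bG(K_\nu)
\end{equation}
locally uniformly. The limit is rational in $s_\nu$, and polynomial and non-constant in $\xi$.

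Since $\eps_n\to0$, \eqref{shear} gives $u_s(\xi+\xi')=u_s(\xi)u_s(\xi')$. For a suitable fixed $\xi$, therefore, $u_s(\tau\xi)=\exp(\tau Z(s))$ for $\tau\in K_\nu$, where $Z$ is a non-zero rational function with nilpotent values. For $f\in C_c(B\times X)$ and any $\xi$,
\[
\int f\bigl(s,u_s(\xi)\phi_n(s)\Gamma\bigr)ds=\int f\bigl(s+\eps_n\xi,\phi_n(s+\eps_n\xi)\Gamma\bigr)ds+o(1)=\int f(s,\phi_n(s)\Gamma)\,ds+o(1).
\]
So almost every $\mu_s$ is invariant under $\exp(K_\nu Z(s))$. Fix $i$ such that the $\g_i$-component of $Z(s)$ is non-zero for almost every $s$.

\medskip\noindent\emph{Step 4: invariance under $G_i^+$.} Fix a typical $s$ and write $Z=Z(s)$. Let $\mathfrak n\supset\g_i$ be the smallest ideal of $\g$ with $Z\in\mathfrak n_\nu$. Let $A$ be the orthogonal of $Z$ in $\mathfrak n_\nu$ for the Killing form. It contains no non-zero ideal of $\g$. By Step 2 and (R), almost every ergodic component of $\mu_s$ is the homogeneous measure on an orbit $gP'\Gamma/\Gamma$ with $g\Gamma\notin Y_A$.

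Let $\mathfrak p$ be the Lie algebra of $\mathbf P$, so that $\Ad(g_\nu)^{-1}Z\in(\mathfrak p\cap\mathfrak n)_\nu$. A non-zero $v\in\mathfrak n$ orthogonal to $\mathfrak p\cap\mathfrak n$ would put $g\Gamma$ in $Y_A$. Hence $\mathfrak p\supset\mathfrak n$ and $\mathbf P\supset\bG_i$. One-parameter unipotent groups are divisible, so the finite-index subgroup $P'$ contains $G_i^+$. This group is normal in $G$, so $\mu_s$ is $G_i^+$-invariant.

\medskip\noindent\emph{Step 5: several factors.} If $\bG=\bG_i$ we are done. Otherwise write $G=G_i\times G'$ and $X=X_i\times X'$. The projection of $(\phi_n)$ to $G'$ is almost polynomial and expanding. By induction on the number of factors, the image of almost every $\mu_s$ in $X'$ is $G'^+$-invariant.

The $G_i^c$-component of $\phi_n$ is bounded, so by \eqref{ap} a subsequence converges uniformly to a continuous map $g^c$. The image of $\mu_s$ in $X_i$ then lives on $g^c(s)\overline{G_i^+\Gamma_i}/\Gamma_i$. By Step 4 and \eqref{unique}, almost all conditional measures of $\mu_s$ over $X'$ coincide. So $\mu_s$ is the product of its two images, and it is $G^+$-invariant.
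\end{proof}

\section{The shape of large balls}\label{shape}

Let $\beta_t$ be the normalized Haar measure on $H_t^{-1}$. It is a product over the places. We first work at one place where $H$ is non-compact, and write $k=K_\nu$, $H=\bH(k)$ and $F(h)=\|\rho(h^{-1})\|$. If $k$ is ultrametric with value group $q^\Z$, we round $t$ up to $q^\Z$; this does not change $H_t$.

A \emph{Laurent map} is a map $h:\{x\in k^e:0<|x_i|\le2\}\to H$ under which every regular function on $\bH$ becomes a monomial with integer exponents times a power series converging absolutely for $|x_i|\le2$. Points of $k^e$ are multiplied coordinatewise.

\begin{proposition}\label{balls}
There are $\kappa>0$ and integers $e,\ell\ge1$, independent of the norm, such that
\[
m_H(H_t)\sim C_0\,t^\kappa(\log t)^{e-1}.
\]
The constant $C_0>0$ depends on the norm and, for ultrametric $k$, on $\log_qt\bmod\ell$. Moreover, there are a measurable family of Laurent maps $h_z$ in $e$ variables and, for each large $t$, a random pair $(z,x)$ such that:
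\begin{enumerate}
\item[(i)] the law of $z$ is bounded above by a finite measure independent of $t$;
\item[(ii)] $1/t\ll|x_i|\le1$ for all $i$, and $\lim_{\delta\to0}\limsup_{t\to\infty}\mathbb P(\max_i|x_i|>t^{-\delta})=0$;
\item[(iii)] the law of $h_z(sx)$ is $\beta_t+o(1)$ in total variation, as $t\to\infty$ and $s\to(1,\dots,1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Charts.} Apply (H) to the map $h\mapsto[1:\rho(h^{-1})]$ on $\bH$, obtaining a compactification $Y$. Centred at each point of $Y(k)$, take analytic coordinates $y$ in which the boundary is a union of coordinate hyperplanes. After rescaling, the inverse chart $h(y)$ is a Laurent map. The first homogeneous coordinate of our morphism, and an invariant volume form, have no zeros or poles on $\bH$. Each is therefore a monomial times a unit, so
\[
F(h(y))=\frac1{\theta(y)\,|y|^a},\qquad dm_H=\chi(y)\,|y|^{-b}\,d^\times y .
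\]
Here $|y|^a=\prod|y_i|^{a_i}$ and $d^\times y$ is multiplicative Haar measure. Since $F$ is proper, $a_i$ is a positive integer for each boundary coordinate. The other coordinates have $a_i=0$ and $b_i<0$. The functions $\theta,\chi$ are continuous and positive on the whole polydisc, and $\theta$ takes values in $|k^\times|$. Only $\theta$ depends on the norm.

Cover the compact space $Y(k)$ by the interiors of finitely many unit polydiscs of this kind. Absorb into $\chi$ a partition of unity that is positive at their centres.

Let $\kappa$ be the largest ratio $b_i/a_i$ over all boundary coordinates of all charts. For $\kappa'>0$ we have $1\ll(t|y|^a)^{\kappa'}$ on $\{F<t\}$. So a chart in which $b_i<\kappa'a_i$ for all $i$ contributes $O(t^{\kappa'})$ to the volume. On the other hand, $m_H(H_t)$ is at least a positive power of $t$: translate a small neighbourhood of $1$ along a one-parameter unipotent subgroup of $H$. Hence $\kappa>0$.

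In each chart write $y=(x,z)$, where $x$ consists of the coordinates with $b_i=\kappa a_i$. Let $e'$ be their number, and $e$ the largest value of $e'$. Charts with $e'=0$ contribute $o(t^\kappa)$ by the bound just proved.

\medskip\noindent\emph{A model measure.} For $e'\ge1$, let $\sigma_T$ be the measure $|x|^{-\kappa a}d^\times x$ on $\{|x_i|\le1,\ |x|^a>1/T\}$. In the coordinates $l_i=-\log|x_i|$, it is $\exp(\kappa\,a\cdot l)$ times Lebesgue or counting measure on $\{l_i\ge0,\ a\cdot l<\log T\}$. The non-empty slices $a\cdot l=r$ have size asymptotic to a constant times $r^{e'-1}$; in the discrete case they occur, for large $r$, along an arithmetic progression. The part of a slice with some $l_i\le\delta r$ has relative size $O(\delta)+o(1)$. Summing over $r$ gives
\begin{equation}\label{model}
\|\sigma_T\|\sim C_1T^\kappa(\log T)^{e'-1},\qquad \sigma_T\{\max_i|x_i|>T^{-\delta}\}\le(O(\delta)+o(1))\|\sigma_T\| .
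\end{equation}
Here $C_1>0$ is constant, or periodic in $\log_qT\in\Z$ in the ultrametric case.

\medskip\noindent\emph{Comparison.} For fixed $z$, the ball is the region $|x|^a>1/(t|z|^a\theta(x,z))$, with measure $\chi(x,z)|x|^{-\kappa a}d^\times x$. By \eqref{model} its mass concentrates at $x=0$, and replacing $\theta,\chi$ by their values at $(0,z)$ changes the measure by $o(t^\kappa\log^{e'-1}t)$. (In the ultrametric case $\theta$ is locally constant.) Both measures have mass $O(|z|^{\kappa a}t^\kappa\log^{e'-1}t)$, and $|z|^{\kappa a-b}d^\times z$ is a finite measure. Put $h_z(x)=h(x,z)$. Dominated convergence gives, in total variation,
\begin{equation}\label{mix}
m_H|_{\{F<t\}}=\sum_{\text{charts with }e'=e}\int(h_z)_*\sigma_{t|z|^a\theta(0,z)}\ \chi(0,z)|z|^{-b}\,d^\times z+o(t^\kappa\log^{e-1}t).
\end{equation}

Taking masses gives the volume formula. Give $(z,x)$ the normalized measure appearing in \eqref{mix}, with the label of the chart included in $z$. The mass bound above gives (i). By \eqref{model}, $\|s_*\sigma_T-\sigma_T\|=o(\|\sigma_T\|)$ as $T\to\infty$ and $s\to(1,\dots,1)$. This, \eqref{model} and dominated convergence give (ii) and (iii).
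\end{proof}

Return to the full group $H$. At a place where $H$ is compact, take no $x$-variables, let $z$ be Haar distributed, and put $h_z=z$. With independent pairs at the different places, (i)--(iii) hold for $H$ itself.

Partition $\R_{>0}$ by the residues of $\lceil\log_{q_\nu}t\rceil$ modulo $\ell_\nu$ at the finite places, merging any bounded parts into an unbounded one. The volume formula has three consequences.
\begin{enumerate}
\item[(V1)] $m_H(H_{2t})\ll m_H(H_t)$ for large $t$.
\item[(V2)] For two choices of norms, the ratio of the volumes has a finite positive limit along each part.
\item[(V3)] Define $D^\pm$ by multiplying the archimedean norms by $(1+\eps)^{\pm1}$. This changes volumes asymptotically by a factor $1+O(\eps)$ that is independent of the norms.
\end{enumerate}
Max-norms at finite places are invariant under an open subgroup. So there is a neighbourhood $\Omega_\eps$ of $1$ in $G$ with
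\begin{equation}\label{sandwich}
D(g\omega),\ D(\omega g)\in[D^-(g),D^+(g)]\qquad(g\in G,\ \omega\in\Omega_\eps).
\end{equation}
By (V3), the right translate of $\beta_t$ by $\omega\in H$ is therefore $\beta_t+o(1)$ in total variation, as $t\to\infty$ and $\omega\to1$.

\begin{remark}
Some such description is needed even for abelian $H$. The horospherical subgroup $\R^3$ of $\mathrm{SO}(3,2)$ has max-norm balls $\{|x_i|<t,\ |x_1^2+x_2^2-x_3^2|<2t\}$. A positive proportion of such a ball has $|x_1|>t/2$, and for large $t$ translation by $(10,0,0)$ moves that part out of the ball. So balls in a unipotent group need not be asymptotically invariant under its centre, a property used in Step 2 of the proof of \cite[Proposition 6.1]{Gu}.
\end{remark}

\section{Equidistribution of balls}

For a $\Q$-subspace $W\subset\g$ of dimension $j$, let $E_p$ be the span of $Hw_W$ in $\bigwedge^j\g_p$. Put $M_W(h)=\max_{p\in\Sigma}\|h|_{E_p}\|$. The next lemma extracts what we need from the hypothesis of Theorem~\ref{main}.

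\begin{lemma}\label{dominance}
The set $G^+\Gamma$ is dense. For any choice of norms, and any $W$ that is not an ideal, $M_W\to\infty$ in $\beta_t$-probability.
\end{lemma}

\begin{proof}
Let $N$ be closed and normal in $H$, and let $C\subset H$ be compact. By (V1) and equivalence of norms, there is $R$ with $\beta_t(CN)\ll m_H(C^{-1}N_{Rt})/m_H(H_{Rt})$, where the right side uses the original norms. So if $\beta_t(CN)\not\to0$, then $N$ is dominant and $N\Gamma$ is dense.

Over a local field of characteristic zero, an algebraic homomorphism is open onto its image, and the image is closed. Applied to $H\to G^c$, this gives $H=C(H\cap G^+)$ with $C$ compact. So $G^+\Gamma$ is dense. Applied to $H\to\prod_p\SL(E_p)$, with kernel $N$, it shows that each set $\{M_W\le R\}$ lies in some $CN$. It remains to show that density of $\Gamma N$ forces $W$ to be an ideal.

If $\Gamma N$ is dense, then $\Gamma_0N$ is dense in some non-empty bounded open set $O$. For $g=\gamma n\in O$ with $\gamma\in\Gamma_0$ and $n\in N$, we have $gw_W=\gamma w_W$. So the rational vectors $\Ad(\gamma)w_W$ are bounded at every $p\in\Sigma$. Their coordinates lie in $\Z_\Sigma$, so there are finitely many of them. By continuity, the real component of $gw_W$ takes finitely many values on $O$. Its stabilizer is thus open, and $W\otimes\R$ is an ideal of $\g\otimes\R$.
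\end{proof}

Connected linear groups in characteristic zero are unirational \cite[18.2]{Bo}. Fix dominant rational maps $\omega_\nu$ from affine spaces to $\bH_\nu$, regular at $0$ with $\omega_\nu(0)=1$, and put $\omega=\prod\omega_\nu$. Below, $B$ is a ball of parameters $(s,u)$ around $((1,\dots,1),0)$. We take it so small that neither the $s_i$ nor the denominators of $\omega$ vanish on its closure.

\begin{lemma}\label{boxes}
Let $h=\prod h_\nu$ be a product of Laurent maps, $\delta>0$ and $t_n\to\infty$. Suppose that $1/t_n\ll|x_{n,i}|\le t_n^{-\delta}$ for all $i$, and that $M_W(h(x_n))\to\infty$ for each $W$ that is not an ideal. Then $\phi_n(s,u)=h(sx_n)\,\omega(u)$ is almost polynomial and expanding on $B$.
\end{lemma}

\begin{proof}
In any representation, $h(sx_n)^{-1}$ is bounded by a power of $t_n$. Truncating the series of $h$ at a fixed high order leaves an error smaller than any prescribed power of $1/t_n$. The truncation is a Laurent polynomial in $s$ of fixed degree. This gives \eqref{ap}.

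Next we show, for each $p\in\Sigma$ and $j$, that
\begin{equation}\label{nc}
\sup_B\|\phi_n(s,u)w\|\gg\|w\|\qquad\text{uniformly in large $n$ and }w\in\textstyle\bigwedge^j\g_p .
\end{equation}
Let $\hat x$ list all conjugates over $\Q_p$ of the coordinates of $x$ at places above $p$. (For $K=\Q$ this is just $x_p$.) After a finite extension of scalars, $h(x)$ acts on $\bigwedge^j\g_p$ by a Laurent series in $\hat x$. Truncating again,
\[
h(sx_n)=\sum_{\mathbf m}\hat s^{\mathbf m}\,\hat x_n^{\mathbf m}A_{\mathbf m}+o(1).
\]
The sum is finite, the matrices $A_{\mathbf m}$ do not depend on $n$, and the functions $\hat s^{\mathbf m}$ are linearly independent on $B$.

If \eqref{nc} fails, then along a subsequence there are vectors $w_n\to w\ne0$ with $\sup_B\|\phi_nw_n\|\to0$. Linear independence gives $\hat x_n^{\mathbf m}A_{\mathbf m}\omega(u)w_n\to0$ for all $\mathbf m$ and $u$. So either $A_{\mathbf m}\omega(u)w=0$ or $\hat x_n^{\mathbf m}\to0$. It follows that $h(x_n)\omega(u)w\to0$ for every $u$. The elements $\omega(u)$ cover an open subset of $H$, which is Zariski dense. Hence the vectors $\omega(u)w$ span a non-zero $H$-invariant subspace on which $h(x_n)\to0$. This is impossible, because $H$ acts on it with determinant one. So \eqref{nc} holds.

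Since $B$ is a product, $\sup_Bc(\phi_nw_W)=\prod_p\sup_B\|\phi_nw_W\|_p$. By \eqref{nc} this is $\gg c(w_W)$, so only a fixed finite set of $W$ can bring it below a given bound. For a fixed $W$, the $p$-th factor is bounded below by \eqref{nc}. It is also $\gg\|h(x_n)|_{E_p}\|$, because the vectors $\omega(u)w_W$ span $E_p$. So the product tends to infinity if $W$ is not an ideal.
\end{proof}

\begin{theorem}\label{equi}
Under the hypothesis of Theorem~\ref{main}, for any choice of norms and any $f\in C_c(X)$,
\[
\frac1{m_H(H_t)}\int_{H_t}f(h^{-1}\Gamma)\,dm_H(h)\longrightarrow\bar f:=\int f\,dm_X .
\]
\end{theorem}

\begin{proof}
Otherwise there are a real $f$ with $|f|\le1$, a number $\eta>0$ and $t_n\to\infty$ such that $\int f(h\Gamma)\,d\beta_{t_n}\ge\bar f+3\eta$. Let $(z,x)$ be the random pair for $t_n$. Let $\Phi(z,x)$ be the average of $f(h_z(sx)\omega(u)\Gamma)$ over $(s,u)\in B$. By (iii) and the almost invariance of $\beta_t$, we can fix $B$ so small that $\mathbb E\,\Phi\ge\bar f+2\eta$ for large $n$. Then $\mathbb P(\Phi\ge\bar f+\eta)\ge\eta/2$.

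Enumerate the non-ideals $W_1,W_2,\dots$. By (ii), (iii) and Lemma~\ref{dominance}, there are $\delta>0$ and a slowly growing sequence $R_n\to\infty$ such that the event
\[
\Phi(z,x)\ge\bar f+\eta,\qquad\max_i|x_i|\le t_n^{-\delta},\qquad M_{W_j}(h_z(x))\ge R_n\ \text{ for all }j\le R_n
\]
has probability at least $\eta/4$ for large $n$. Consider the set of $z$ for which this event has positive conditional probability. Its mass for the finite measure in (i) is at least $\eta/4$. So one value of $z$ belongs to infinitely many of these sets.

Fix this $z$ and, for those $n$, choose $x_n$ realizing the event. By Lemma~\ref{boxes}, Proposition~\ref{criterion} and the density of $G^+\Gamma$, we have $\Phi(z,x_n)\to\bar f$. This is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main}}

For $g\in G$, the function $D(\,\cdot\,g)$ comes from another admissible choice of norms. By (V2), the limit
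\[
\alpha_I(Hg)=\lim_{t\to\infty,\ t\in I}\frac{m_H\{h\in H:D(hg)<t\}}{m_H(H_t)}
\]
exists and is positive. It depends only on $Hg$ because $H$ is unimodular. By \eqref{sandwich} and (V3), it varies by a factor $1+O(\eps)$ on $g\Omega_\eps$, so it is continuous.

We may assume $\psi\ge0$ and write $\psi(Hg)=\int_Hf(h^{-1}g)\,dm_H(h)$ with $0\le f\in C_c(G)$. Suppose first that $f$ is supported in a set $g_0\Omega_\eps$. Put $\tilde f(g\Gamma)=\sum_{\gamma\in\Gamma}f(g\gamma)$. If $f(h^{-1}\gamma)\ne0$, then $\gamma\in hg_0\Omega_\eps$, so $D^-(hg_0)\le D(\gamma)\le D^+(hg_0)$. Hence
\[
\int_{D^+(hg_0)<t}\tilde f(h^{-1}\Gamma)\,dm_H(h)\ \le\ \sum_{\gamma\in\Gamma_t}\psi(H\gamma)\ \le\ \int_{D^-(hg_0)<t}\tilde f(h^{-1}\Gamma)\,dm_H(h).
\]
Divide by $m_H(H_t)$, and apply Theorem~\ref{equi} and (V3) to both sides. Every limit point of the middle term along $I$ is then
\[
(1+O(\eps))\,\alpha_I(Hg_0)\int f\,dm_G=(1+O(\eps))\int\psi\,\alpha_I\,dm_{H\backslash G},
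\]
with implied constants independent of $f$ and $g_0$. A partition of unity extends the last estimate to every $f\ge0$. Letting $\eps\to0$ completes the proof.\qed

\end{document}
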